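# Inverse-square accuracy of local autoregressive networks for the two-dimensional XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately a generative network with receptive field $R$ can compute the free energy of the two-dimensional XY model. We construct a two-pass continuous-mixture autoregressive network whose error per site is at most $C\ln R/R^2$, with one constant $C$ for all temperatures and lattice sizes. The area law gives only $1/R$. The new exponent is optimal for networks whose spins are independent beyond distance $R$: at and below the Kosterlitz-Thouless temperature, each of them has an error of at least $c/R^2$. The same lower bound holds for every local network that generates the lattice row by row. The obstruction is the helicity modulus. It also makes the effective sample size exponentially small in $L^2/R^2$, so convolutional networks of fixed depth do not escape slowing down. All results are proved analytically.

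*Introduction*.—Generative neural networks have become a working tool of statistical mechanics. Autoregressive networks deliver independent configurations with normalized probabilities, so a variational free energy can be minimized directly [1]. Wang, Jiang, He and Zhou [2] carried this method to continuous spins. Their continuous-mixture autoregressive networks (CANs) use masked convolutions to output a mixture of beta distributions at each site. On lattices up to $16\times16$ they reproduced the Kosterlitz-Thouless (KT) transition of the XY model, and they suggested that the method avoids critical slowing down.

Later architectures reach larger lattices by reading distant spins. Hierarchical networks first fix lines that cut the whole system [3], and multilevel samplers proceed from coarse to fine scales [4]. For the XY model, the best performance we know of is that of a transformer trained up to $96\times96$, whose conditionals read entire rows [5]. The same work reports an effective sample size of only $10^{-3}$–$10^{-2}$ for a CAN at $L=16$ near the transition, and a failure of CANs and convolutional flows on larger lattices. Local networks show related failures for the Ising model [6].

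These numerical results do not tell us what accuracy a given receptive field allows. The cost of truncating the context is a sum of conditional mutual informations [7], but this identity supplies no rate. The best bound we know that holds through the transition is the area law [8]: cutting the lattice into independent blocks of side $R$ costs $O(1/R)$ per site. In the other direction, a nearest-neighbor Gaussian field generally has no causal representation of finite order [9]. We know of no quantitative counterpart for spins with vortices.

In this Letter we give the CAN method an error guarantee that beats the area law at every temperature. We then prove a lower bound, matching up to one logarithm, throughout the KT phase and at the transition itself.

*Networks with a Finite Receptive Field*.—Let angles $\phi_x$ occupy the $N=L^2$ sites of a periodic square lattice, with

$$H=-\sum_e\cos\nabla\phi_e,\qquad p=e^{-\beta H}/Z .$$

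Brackets denote averages under $p$, and distances are taken in the maximum norm. We write $p_V$ for the marginal on a set $V$, and $d_{\rm TV}$ for total variation distance. The variational free energy $F_q=\mathbb E_q[H+\beta^{-1}\ln q]$ of a density $q$ satisfies $D_{\rm KL}(q\|p)=\beta(F_q-F)$.

An autoregressive density $q=\prod_x f_x(\phi_x\,|\,\text{earlier spins})$ has *range* $R$ if each $f_x$ reads only spins within distance $R$ of $x$. It is a CAN if each $f_x$ is a finite beta mixture in $s_x=\phi_x/2\pi$ with parameters supplied by a feed-forward network. We call it *raster* if the rows are generated one after another. The architecture of Ref. [2], with $d$ layers of $3\times3$ kernels, is raster with $R\le d$.

A distribution is *$R$-dependent* if the spins on any two sets more than $R$ apart are independent. An example is a convolutional flow of receptive radius $R/2$ driven by independent noise.

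**Theorem 1.** *There is an absolute constant $C$ with the following property. For every $\beta>0$ and $16\le R\le L$, there is an $R$-dependent CAN of range $R$ such that*

$$q(\phi)\le \exp\!\big(C\beta N\ln R/R^2\big)\,p(\phi)\quad\text{for all }\phi. \tag{1}$$

*Hence $0\le (F_q-F)/N\le C\ln R/R^2$. Its numbers of channels and weights depend only on $\beta$ and $R$.*

Let $\beta_{\rm KT}$ be the smallest $\beta$ at which spin correlations fail to decay exponentially.

**Theorem 2.** *For every $\beta\ge\beta_{\rm KT}$ there are $c,C'>0$ with the following property. If $R\ge1$, $L\ge C'R$, and $q$ is either $R$-dependent or raster of range $R$, then*

$$\min\{D_{\rm KL}(q\|p),\,D_{\rm KL}(p\|q)\}\ge cN/R^2. \tag{2}$$

Theorem 2 places no restriction on width, mixture family or training method.

*Decoupling of XY Spins*.—Both theorems use a bound on the influence of one region on another, valid on any finite graph. Write

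$$(\cos\phi_x,\sin\phi_x)=(\sigma_x\cos\alpha_x,\ \tau_x\sin\alpha_x),$$

with $\alpha_x\in[0,\pi/2]$ and signs $\sigma_x,\tau_x$. Given $\alpha$, the signs form two independent ferromagnetic Ising models. We attach Edwards-Sokal bonds [10] to each. A $\sigma$-bond is open with probability $1-\exp[-2\beta\max(\cos\phi_x\cos\phi_y,0)]$, and a $\tau$-bond likewise with sines. Given $\alpha$ and the bonds, each cluster receives an independent fair sign.

This representation and its monotonicity go back to Chayes [11]. They are developed in Refs. [12,13], the latter with comparison of boundary conditions and crossing estimates. We combine them with the usual Mermin-Wagner twist [14].

For a set $U$, let $X_U$ consist of the $\alpha_x$ in $U$ and the bonds with both ends in $U$. It contains no signs. Put $\mathcal E(u)=\sum_e(\nabla u_e)^2$.

**Lemma 1.** *Let $U,U'$ be disjoint nonempty sets, let $u=0$ on $U$ and $u=1$ on $U'$, and put $a=\pi^2\beta\,\mathcal E(u)/2$.*

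*(i) There is a measure with respect to which the following laws all have densities that vary by a factor of at most $e^{a/2}$: the laws of $X_U$ given $X_{U'}$, and the law of $X_U$ when $\phi$ is fixed to $0$ on $U'$.*

*(ii) Given $X_U$ and $X_{U'}$, with probability at least $e^{-a}$ no $\sigma$-cluster meets both $U$ and $U'$. The same holds for $\tau$.*

Property (i) passes to mixtures, including the marginal law of $X_U$. Two laws with this property differ by a factor of at most $e^a$, even after both are conditioned on the same event.

*Proof.* Call an edge *middle* if it lies neither inside $U$ nor inside $U'$. Let $Z_t$ be the partition function of the middle edges with $\phi=0$ on $U$ and $\phi=t$ on $U'$. Then

$$e^{-\beta t^2\mathcal E(u)/2}Z_0\le Z_t\le Z_0. \tag{3}$$

The upper bound holds because $e^{\beta\cos\phi}$ has positive Fourier coefficients. For the lower bound, shift $\phi$ by $tu$ and apply Jensen's inequality. The sine terms average to zero by the symmetry $\phi\to-\phi$.

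Let $b$ denote $\alpha$ on $U$, together with the two partitions of $U$ made by the open bonds inside $U$. Define $b'$ in the same way on $U'$. The joint density of $X_U,X_{U'}$ is a function of $X_U$, times a function of $X_{U'}$, times

$$\mathcal Z(b,b')=\int Z^\sigma Z^\tau\prod_{x\notin U\cup U'}d\alpha_x .$$

Here $Z^\sigma$ is the Ising partition function with couplings $\beta\cos\alpha_x\cos\alpha_y$ on the middle edges and equal signs within each block of the $\sigma$-partitions. The factor $Z^\tau$ is its analogue with sines.

Say that $b$ increases when $\alpha$ decreases, the $\sigma$-partition coarsens, or the $\tau$-partition is refined. Represent the partitions as limits of ferromagnetic pair couplings $K^\sigma,K^\tau$. By the Griffiths inequalities, the first and second derivatives of an Ising log-partition function in its couplings are nonnegative. Therefore $\ln(Z^\sigma Z^\tau)$ has nonnegative mixed derivatives in the variables $(-\alpha,K^\sigma,-K^\tau)$. Integration preserves this log-supermodularity [15].

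Writing $\pm$ for the largest and smallest data, we conclude that

$$\Phi(b,b')=\ln\frac{\mathcal Z(b,b')\,\mathcal Z(-,-)}{\mathcal Z(b,-)\,\mathcal Z(-,b')}$$

lies between $0$ and $\Phi(+,+)$. The data $+$ align all spins of the set at $0$ or all at $\pi$. The data $-$ align them at $\pi/2$ or at $-\pi/2$. Thus Eq. (3) gives

$$e^{\Phi(+,+)}=\Big(\frac{Z_0+Z_\pi}{2Z_{\pi/2}}\Big)^2\le e^{a/2}.$$

Fixing $\phi=0$ on $U'$ corresponds to $b'=+$, so (i) follows.

Given $\alpha$, the probability of a $\sigma$-connection increases with the couplings and the wiring [16]. By log-supermodularity and Holley's inequality, the law of $-\alpha$ increases with $(b,b')$. The connection probability is therefore largest at $(+,+)$, where it equals $(Z_0-Z_\pi)/(Z_0+Z_\pi)$. Its complement is at least $Z_\pi/Z_0\ge e^{-a}$. Exchanging the two components gives the claim for $\tau$. ∎

The next lemma restores the signs and produces independent pieces.

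**Lemma 2.** *Let $0\le u\le1$, with $u=0$ on a set $S$ and $u=1$ on a set $B$. There is a continuous positive density $\nu$ for $\phi_S$ that factorizes over the components of the graph with $B$ removed and satisfies*

$$\nu\le e^{210\beta\mathcal E(u)}\,p_S .$$

*Proof.* Delete the edges with $|\nabla u|>1/8$. There are at most $64\mathcal E(u)$ of them, so the new Gibbs measure obeys $\tilde p\le e^{128\beta\mathcal E(u)}p$. We apply Lemma 1 to $\tilde p$ with three pairs:

$$\begin{aligned}
U_1&=\{u=0\},&U_1'&=\{u\ge\tfrac14\},\\
U_2&=\{u\le\tfrac38\},&U_2'&=\{u\ge\tfrac58\},\\
U_3&=\{u\le\tfrac34\},&U_3'&=B .
\end{aligned}$$

For each pair we clip $u$ to the corresponding interval of length $1/4$ and rescale it. The intervals are disjoint, so $a_1+a_2+a_3\le8\pi^2\beta\mathcal E(u)$.

Let $G$ be the event that no $\sigma$-cluster joins the first pair and no $\tau$-cluster joins the second. No remaining edge changes $u$ by more than $1/8$. Hence the first condition is determined by $X_{U_2}$, and $G$ is determined by $X_{U_3}$. Using Lemma 1(ii) twice gives $\tilde p(G)\ge e^{-a_1-a_2}$.

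Define $\nu$ as the law of $\phi_S$ in the model with $\phi=0$ on $B$, conditioned on $G$. On $G$, the clusters meeting $S$ are determined by $X_{U_3}$ and avoid $B$. They receive fair signs in both the pinned and the unpinned model, so the same rule produces $\phi_S$ from $X_{U_3}$ in both. Lemma 1(i) now gives

$$\nu\le e^{a_3}\,\tilde p_S(\,\cdot\,|G)\le e^{a_1+a_2+a_3}\,\tilde p_S\le e^{(8\pi^2+128)\beta\mathcal E(u)}\,p_S .$$

Pinning $B$ makes the components independent, and $G$ is an intersection of events in single components. Thus $\nu$ factorizes. Its density is continuous and positive because the probability of $G$ given $\phi$ is continuous and positive. ∎

*Two-pass Network*.—We now prove Theorem 1. Put $\ell=\lfloor R/4\rfloor$. Let $\Gamma$ be a grid of rows and columns with spacings in $[\ell,2\ell)$, and let $B$ be the grid of lines midway between them, up to rounding. Set $P=\Gamma\cap B$ and $S=\Gamma\setminus B$. Then $|P|\le2N/\ell^2$, and each cell of $B$ contains one cross-shaped piece of $S$.

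Take $u=1$ on $P$, and elsewhere

$$u(x)=d(x,\Gamma)/\rho(x),\qquad \rho(x)=d(x,\Gamma)+d(x,B).$$

Each distance changes by at most one along an edge. This gives $|\nabla u|\le1/\rho(x)$ on every edge at a site $x\notin P$. Moreover $\rho(x)\ge\min\{\lfloor\ell/2\rfloor,d(x,P)\}$, and at most $8k|P|$ sites lie at distance $k$ from $P$. Therefore

$$\mathcal E(u)\le\frac{4N}{\lfloor\ell/2\rfloor^2}+32|P|\sum_{k=1}^{\ell}\frac1k=O\Big(\frac{N\ln R}{R^2}\Big). \tag{4}$$

The gain over the area law comes from this geometry: the crosses approach each other only at points.

The sampler makes two passes.

1. It draws each cross, site by site, from its factor of $\nu$ in Lemma 2. The spins of $P$ are drawn uniformly.
2. It fills each face of $\Gamma$, site by site, from the exact Gibbs law given the boundary of that face.

Each conditional reads spins in one cross or one closed face, so the range is at most $2\ell$. Two spins share randomness only if their faces share a corner. Hence $q$ is $4\ell$-dependent.

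The conditional density of one spin, given any others, is at least $e^{-8\beta}/2\pi$. Consequently

$$\frac qp=\frac{\nu(\phi_S)\,(2\pi)^{-|P|}}{p_S(\phi_S)\,p(\phi_P|\phi_S)}\le e^{210\beta\mathcal E(u)+8\beta|P|},$$

and Eq. (4) gives Eq. (1) for this sampler.

It remains to realize the conditionals as beta mixtures. Each conditional density $f(s|\cdot)$ is continuous and positive on a compact set. Its Bernstein polynomials in $s$ therefore converge to it uniformly in all variables. After normalization, the polynomial of degree $n-1$ is

$$\sum_{k=0}^{n-1}w_k\,{\rm Beta}(s;k+1,n-k),\qquad w_k\propto f\Big(\frac{k}{n-1}\,\Big|\,\cdot\Big).$$

A feed-forward network approximates the continuous functions $\ln w_k$ uniformly [17]. We can thus replace each $f$ by a CAN factor with the same inputs that is at most $e^{\beta/R^2}f$. Up to translation, the number of distinct conditionals is bounded in terms of $R$, so the weights can be shared between cells. This proves Theorem 1. ∎

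Because Eq. (1) holds pointwise, a single sample already estimates the free energy. Its loss $H+\beta^{-1}\ln q$ never exceeds $F+CN\ln R/R^2$. By Markov's inequality applied to $p/q$, it falls below $F-t$ with probability at most $e^{-\beta t}$. All cells can be processed in parallel, so a sample takes $O(R^2)$ sequential steps for any $L$.

*Helicity Modulus as an Obstruction*.—We turn to Theorem 2. For a real field $A$ on the edges, let $Z(A)$ be the partition function with $\nabla\phi$ replaced by $\nabla\phi+A$. Put $|A|^2=\sum_eA_e^2$, $\kappa=\beta\langle\cos\nabla\phi_e\rangle\le\beta$, and

$$j(A)=\beta\sum_eA_e\sin\nabla\phi_e,\qquad \gamma(A)=-\partial_t^2\ln Z(tA)\big|_{t=0}=\kappa|A|^2-\langle j(A)^2\rangle .$$

For a uniform unit twist along one axis, $\gamma/\beta N$ is the helicity modulus used in Ref. [2]. We need four known facts.

(a) Fourier expansion gives $Z(A)\propto\sum_ne^{in\cdot A}\prod_eI_{n_e}(\beta)$, summed over divergence-free integer currents. Thus $Z(A)\le Z(0)$, and $\gamma(A)={\rm Var}(n\cdot A)$ is a nonnegative quadratic form that vanishes on gradients.

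(b) Inserting $\cos(x-y)\ge\cos x+y\sin x-y^2/2$ into $Z(-tA)\le Z(0)$ gives

$$\langle e^{tj(A)}\rangle\le e^{\beta t^2|A|^2/2}. \tag{5}$$

(c) The form $\gamma$ cannot increase when couplings are switched off; see also Ref. [18]. Indeed, for nonnegative couplings, $\langle\cos(\nabla\phi_e+A_e)\rangle_A\le\langle\cos\nabla\phi_e\rangle_0$, where the subscript indicates the twist [19]. So $Z(tA)/Z(0)$ is nonincreasing in each coupling, and we let $t\to0$.

(d) In a box with free boundary, the currents are differences of an integer height $h$ on the faces, with $h=0$ outside. For $\beta\ge\beta_{\rm KT}$ these heights are delocalized [20]. Lammers' gap theorem then gives a universal $c_0>0$ with the following property. In the box of faces $(-n,n)^2$, every weighted average $\bar h$ over $(-m,m)^2$ satisfies

$${\rm Var}\,\bar h\ge c_0\ln(n/m)\qquad(n\ge8000,\ 1\le m\le n/8). \tag{6}$$

This is Theorem 4 of Ref. [21], with the extension to weighted averages stated after it. Theorem 8 there covers the XY heights at every $\beta$.

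Fix a site as the origin. Put $r=2R$ and $w=(K+3)r$, where $K$ is an integer, and assume $L>4w$. Let $\Lambda=\{\|x\|\le w\}$ be a window, and let $V$ be its lower half, up to and including row $0$.

**Lemma 3.** *There are $K$ and $\delta>0$, depending only on $\beta\ge\beta_{\rm KT}$, such that:*

*(i) If $q$ is $R$-dependent, then $d_{\rm TV}(q_\Lambda,p_\Lambda)\ge\delta$.*

*(ii) If $q$ is raster of range $R$ and $\Lambda$ does not straddle the last and first rows, then $d_{\rm TV}(q_V,p_V)\ge\delta$. This remains true when $q$ is conditioned on spins outside $\Lambda$ in the rows generated up to row $0$.*

*Proof.* We first find two distant twists that $p$ couples. Let $\chi$ be a function supported in the interior of $\Lambda$. Let $\nabla_+\chi$ be its gradient on the edges with an endpoint above row $0$, and let $\nabla_-\chi$ be the rest. Define

$$Q(\chi)=\big\langle\,\mathbb E[j(\nabla\chi)|\phi_V]^2\big\rangle,\qquad \mathcal N(\chi)=Q(\chi)-\kappa|\nabla_-\chi|^2 .$$

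By (a), $\langle j(\nabla\chi)^2\rangle=\kappa|\nabla\chi|^2$. Since $j(\nabla_-\chi)$ is a function of $\phi_V$,

$$\mathcal N(\chi)=\kappa|\nabla_+\chi|^2-\big\langle{\rm Var}[\,j(\nabla_+\chi)\,|\,\phi_V]\big\rangle .$$

The last average lies between $0$ and $\langle j(\nabla_+\chi)^2\rangle$, so

$$0\le\gamma(\nabla_+\chi)\le\mathcal N(\chi)\le\beta|\nabla_+\chi|^2. \tag{7}$$

Let $\mathcal B$ be either of the quadratic forms $\gamma(\nabla_+\cdot)$ and $\mathcal N$. If $\chi$ vanishes on row $0$, then $\nabla_+\chi$ is the gradient of a function $\chi_+$ that vanishes on $V$. Integration by parts gives $Q(\chi_+)=0$, so $\mathcal B(\chi)=0$. Being nonnegative, $\mathcal B$ therefore depends only on the values of $\chi$ on row $0$.

With $[\cdot]_0^1$ denoting clipping to $[0,1]$, take

$$\chi_1=\big[K-\|x\|/r\big]_0^1,\qquad \chi_2=\big[K+2-\|x\|/r\big]_0^1 .$$

Their gradients are supported at distance at least $r$ from each other, and $|\nabla\chi_i|^2=O(K)$.

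On row $0$, the difference $\chi_2-\chi_1$ consists of two trapezoids of width $3r$. Extend it upward with the factor $[1-x_2/r]_0^1$. The extension has a nonzero gradient, of size at most $1/r$, on fewer than $10r^2$ upper edges. Equation (7) gives $\mathcal B(\chi_2-\chi_1)\le10\beta$.

To bound $\mathcal B(\chi_2)$ from below, replace $\chi_2$ by zero off row $0$. Then $A=\nabla_+\chi_2$ lives on the vertical edges between rows $0$ and $1$. By (c), we may switch off all couplings outside a box of radius $Kr$ centered at the start of the right-hand ramp of $\chi_2$. This box misses the left-hand ramp. Summation by parts turns $n\cdot A$, up to a sign, into the average height on the $r$ faces along the right-hand ramp. Equation (6) gives $\mathcal B(\chi_2)\ge c_0\ln K$ for $K\ge8000$.

Fix such a $K$ with $c_0\ln K\ge(1+\sqrt{10\beta})^2$. By the Cauchy-Schwarz inequality, the associated bilinear form satisfies

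$$\mathcal B(\chi_1,\chi_2)\ge\mathcal B(\chi_2)-\sqrt{10\beta\,\mathcal B(\chi_2)}\ge1 .$$

The two gradients have disjoint supports, so the terms proportional to $\kappa$ drop out:

$$\langle j(\nabla_+\chi_1)\,j(\nabla_+\chi_2)\rangle\le-1,\qquad Q(\chi_1,\chi_2)\ge1. \tag{8}$$

All constants from here on depend on $\beta$ only.

For (i), clip the two currents in Eq. (8) to $[-b,b]$, and call the results $j_1,j_2$. By Eq. (5), a sufficiently large constant $b$ ensures $\langle j_1j_2\rangle\le-1/2$. Also $\langle j_1\rangle=0$ by symmetry. Put $d=d_{\rm TV}(q_\Lambda,p_\Lambda)$. Under $q$ the two variables are independent, so $|\mathbb E_qj_1j_2|\le b\,|\mathbb E_qj_1|\le2b^2d$. Since $|\mathbb E_qj_1j_2-\langle j_1j_2\rangle|\le2b^2d$, we obtain $d\ge1/(8b^2)$.

For (ii), the marginal of $q$ on the rows generated up to row $0$ is the product of their factors $f_x$. Each factor involves a set of diameter at most $r$. Let $g_1$ be the product of the factors that involve the support of $\chi_1$. It depends only on spins of $V$ at which $\chi_2=1$. Integrating or fixing the spins outside $V$ gives

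$$q_V=g_1g_2,$$

where $g_2$ does not involve the support of $\chi_1$. With $\bar\chi_2=1-\chi_2$, it follows that

$$q_V(\phi+t\chi_1+t\bar\chi_2)\,q_V(\phi)=q_V(\phi+t\chi_1)\,q_V(\phi+t\bar\chi_2).$$

Define $\Delta_q(\chi)=\big\|\sqrt{q_V(\cdot+\chi)}-\sqrt{q_V}\big\|_2$. Taking square roots in the last identity and integrating yields

$$\Delta_q(t\chi_1+t\bar\chi_2)=\Delta_q(t\chi_1-t\bar\chi_2). \tag{9}$$

The Gibbs measure violates Eq. (9) by a fixed amount. For $\chi=\chi_1\pm\chi_2$ and $0<t\le1$, we have $p(\phi+t\chi)/p(\phi)=e^{-tj(\nabla\chi)+\epsilon}$, with $|\epsilon|\le\beta t^2|\nabla\chi|^2/2$. By Eq. (5), this ratio is $1-tj(\nabla\chi)+O(t^2)$ in $L^4(p)$. Its conditional expectation given $\phi_V$ is the corresponding ratio for $p_V$. Using $|\sqrt z-1-(z-1)/2|\le(z-1)^2/2$, we find

$$\Delta_p(t\chi)=\tfrac t2\sqrt{Q(\chi)}+O(t^2).$$

By Eq. (8), $Q(\chi_1+\chi_2)-Q(\chi_1-\chi_2)\ge4$, and both terms are bounded by a constant. Since $p$ is rotation invariant, $\bar\chi_2$ acts on it as $-\chi_2$. For a fixed small $t$, the two sides of Eq. (9), evaluated for $p$, therefore differ by a constant $c_1>0$.

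Finally, for every $\chi$,

$$|\Delta_p(\chi)-\Delta_q(\chi)|\le2\big\|\sqrt{p_V}-\sqrt{q_V}\big\|_2\le2\sqrt{2\,d_{\rm TV}(p_V,q_V)} .$$

Hence $d_{\rm TV}(p_V,q_V)\ge c_1^2/32$. ∎

*Slowing Down in the KT Phase*.—To prove Theorem 2, we show that the errors of different windows add. Place $m$ windows $\Lambda_i$, each surrounded by concentric boxes of radii $Mw$, $M^2w$ and $M^3w$. The largest boxes are disjoint and do not wrap around the torus. Once the integer $M$ is fixed, we can arrange $m\ge cN/R^2$ whenever $L\ge C'R$. Let $V_i$ be the whole window in the $R$-dependent case and its lower half in the raster case. Number the windows in the order of their central rows.

Each of the three annuli admits a function $u$, linear in $\ln\|x\|$, with $\mathcal E(u)=O(1/\ln M)$. Choose $M$ so large that the parameter of Lemma 1 obeys $e^a-1\le\eta:=\delta/18$ in each annulus.

To generate the signs, attach two fair coins to every site, and let each cluster use the appropriate coin of its first site in a fixed ordering. Let $Y_i$ consist of the data $X$ and the coins within radius $Mw$. Let $Y_i'$ consist of those at radius $M^2w$ and beyond. Lemma 1 has three consequences.

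- Unless a cluster crosses the inner annulus, $\phi_{\Lambda_i}$ is determined by $Y_i$. Such a crossing has probability at most $2\eta$ and is itself determined by $Y_i$.
- Unless a cluster crosses the outer annulus, the spins outside the largest box are determined by $Y_i'$. This crossing also has probability at most $2\eta$.
- Conditioning on $Y_i'$ changes the law of $Y_i$ by a factor of at most $1+\eta$. Note that $Y_i'$ determines every other $Y_k$.

Consider first $D_{\rm KL}(q\|p)$. Lemma 3 provides events $E_i$, depending on $\phi_{V_i}$, with $q(E_i)\ge p(E_i)+\delta$. The union of $E_i$ with the inner crossing event is determined by $Y_i$. Given $Y_1,\dots,Y_{i-1}$, its probability under $p$ is at most

$$(1+\eta)\big(p(E_i)+2\eta\big)\le p(E_i)+\delta/2 .$$

Successive use of Hoeffding's lemma gives, for $\lambda>0$,

$$\ln\Big\langle e^{\lambda\sum_i1_{E_i}}\Big\rangle\le\lambda\sum_i\big(p(E_i)+\delta/2\big)+m\lambda^2/8 .$$

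The Gibbs variational inequality states that $D_{\rm KL}(q\|p)\ge\mathbb E_qg-\ln\langle e^g\rangle$. Taking $g=\lambda\sum_i1_{E_i}$ and $\lambda=2\delta$ yields $D_{\rm KL}(q\|p)\ge m\delta^2/2$.

For $D_{\rm KL}(p\|q)$, consider the joint law under $p$ of $\phi_{V_i}$ and the spins outside the largest box. It is within $9\eta=\delta/2$ of the product of its marginals. Here $4\eta$ pays for replacing the spins by functions of $Y_i,Y_i'$, then $\eta$ for making these independent, and $4\eta$ for undoing the replacement.

Thus the $p$-law of $\phi_{V_i}$, given the earlier $\phi_{V_k}$, is on average within $\delta/2$ of $p_{V_i}$. By Lemma 3, the corresponding $q$-law is always at least $\delta$ away from $p_{V_i}$. Pinsker's and Jensen's inequalities bound the average conditional divergence below by $\delta^2/2$. The chain rule gives $D_{\rm KL}(p\|q)\ge m\delta^2/2$, which completes the proof of Theorem 2. ∎

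This settles the question of slowing down raised in Ref. [2] for networks of fixed range. When their bias is removed by importance sampling, Jensen's inequality bounds the asymptotic fraction of effective samples by

$${\rm ESS}=\Big(\int p^2/q\Big)^{-1}\le e^{-D_{\rm KL}(p\|q)}\le e^{-cL^2/R^2}\qquad(\beta\ge\beta_{\rm KT}).$$

To keep the ESS from vanishing, the receptive field must grow in proportion to $L$. This is consistent with the failures observed in Ref. [5].

*Summary*.—We have constructed a local CAN that computes the XY free energy per site to within $O(\ln R/R^2)$, uniformly in temperature and lattice size. For $\beta\ge\beta_{\rm KT}$, the best error of an $R$-dependent network lies between $c/R^2$ and $C\ln R/R^2$. The row-by-row architecture obeys the same lower bound, whatever its width and number of channels. The stiffness that signals the KT transition is thus also the quantity that limits local networks.

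These results concern what a network can represent. We have not bounded the growth of the number of weights with $R$, or the time needed to train them. The constants in Theorem 2 are too weak to give useful numbers at $L=16$. It remains open whether the logarithm can be removed, whether raster order attains the rate of Theorem 1, and whether the lower bound holds for every ordering of the spins.
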